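\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ch}{\mathsf{T}}
\newcommand{\had}{\mathsf{h}}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{An exponential quantum speedup for markets with heterogeneous information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article proves an exponential quantum speedup for a standard model of financial economics. In the model, $n$ traders with different information trade an asset at a linear price impact, and the task is to compute the mean-square pricing error in equilibrium. Suppose that the payoff of the asset is a black-box function of independent coin flips, and that each trader observes some of the coins. Then a quantum computer attains accuracy $\varepsilon$ with $O(1/\varepsilon)$ evaluations of the payoff and polynomially many gates. Classically, $2^{\Theta(\sqrt n)}$ evaluations are necessary and sufficient at constant accuracy. If the whole market is described by Boolean circuits, the problem is $\BQP$-complete, already for three groups of identically informed traders. For two groups it can be solved classically in polynomial time. The results also cover linear Cournot oligopolies and the static hedging of a claim by options on sub-baskets.
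\end{abstract}

\section{Introduction}
\label{sec:intro}

Finance and economics are among the most frequently proposed applications of quantum computers. Algorithms based on quantum Monte Carlo integration (\citealp{Montanaro2015}) have been developed for derivative pricing, see for instance \cite{Chakrabarti2021}, \cite{Herman2026}, and for nested expectations, see \cite{Sun2026}. For equilibria of games and markets we mention \cite{Apeldoorn2019}, \cite{Huang2024}, \cite{Li2025}. Overviews are given by \cite{Hull2020}, \cite{Herman2023} and \cite{Dalzell2023}. The speedups proved in this literature are polynomial, and mostly quadratic. Since the overhead of error correction may well absorb a quadratic gain (\citealp{Babbush2021}), a central question is whether any standard model of the field admits a larger one. More precisely, one asks for a problem with classical input and classical output on which a quantum algorithm provably beats \emph{every} classical algorithm by a superpolynomial factor. To our knowledge this question has remained open.

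We answer it for the equilibrium of a market with heterogeneously informed traders. An asset has a random payoff $v$. Each of $n$ traders observes a private signal and submits an order, and the price is proportional to the total order. This is the trading stage of the model of \cite{Kyle1985} with several insiders. The same equations describe a linear Cournot oligopoly with private information (\citealp{Vives1988}) and a quadratic team problem (\citealp{Radner1962}). For jointly Gaussian signals the equilibrium can be found by low-dimensional linear algebra, see \cite{Lambert2018}. In general every trader has to forecast the forecasts of the others (\citealp{Townsend1983}), and a strategy is a function on an exponentially large set of signals. The quantity we compute is a single number, the mean-square difference between payoff and price. It is the usual measure of how informative the price is.

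Exponential speedups in finance have been suggested before, on the basis of the linear system algorithm of \cite{HHL2009}; we refer to \cite{Rebentrost2018} for portfolio optimization and to \cite{Ghysels2024} for asset pricing. There the benchmark is linear algebra on the full system, and classical sampling methods are not excluded. Such methods do solve large classes of systems in sublinear time, see \cite{Andoni2019}. Lower bounds and $\BQP$-completeness are known for functions of general sparse matrices, see \cite{Janzing2007}, \cite{HHL2009}, \cite{MontanaroShao2024}, \cite{Cifuentes2024}, \cite{Gronlund2024}, and for networks of oscillators, see \cite{Babbush2023}. In those results the matrix is designed to be hard. They do not apply directly to our problem, whose matrix is a sum of conditional expectations. Up to scaling this is the transition matrix of a Markov chain, which would seem to be the ideal case for Monte Carlo methods. The complexity of team problems with \emph{discrete} actions is classical, see \cite{Tsitsiklis1985}, but our problem is strongly convex.

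We prove three results. First, suppose that the state of the world consists of independent coin flips, that each trader sees a subset of them, and that the payoff can be evaluated at any chosen state. Then $O(1/\varepsilon)$ quantum evaluations suffice, while the classical complexity at constant accuracy is $2^{\Theta(\sqrt n)}$. The lower bound is unconditional. It holds for one fixed and explicit information structure, so that only the payoff is unknown. Second, for markets described by circuits the problem is $\BQP$-complete. Hence a classical polynomial-time algorithm for it would simulate every quantum computation. Third, we locate the threshold: two groups of identically informed traders are classically tractable, and three are not, unless quantum computers can be simulated efficiently. No quantum memory for data is assumed and no quantum state has to be read out. These are worst-case asymptotic results about aggregate quantities. We make no claim about calibrated models, and the algorithm does not compute the order of an individual trader at a given signal.

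Section~\ref{sec:prelim} introduces the market and recalls the facts on quantum computation that we use. Section~\ref{sec:results} contains the results. General upper bounds are given in Section~\ref{subsec:basic}. The main result, Theorem~\ref{thm:main}, is stated in Section~\ref{subsec:coins}, and markets described by circuits are treated in Sections~\ref{subsec:succinct} and~\ref{subsec:strategies}. The proofs are collected in Section~\ref{sec:proofs}.

\subsection{Notation}
Throughout, $(\Omega,\pi)$ is a finite probability space with $\pi(\omega)>0$ for all $\omega$. For $g,h\colon\Omega\to\R$ we write $\langle g,h\rangle=\E[gh]$ and $\|g\|^2=\langle g,g\rangle$, whereas $|\cdot|$ is the unnormalized Euclidean norm. The Chebyshev polynomials are defined by $\Ch_j(\cos\vartheta)=\cos(j\vartheta)$. Constants in $O(\cdot)$ and $\Theta(\cdot)$ are absolute. An algorithm \emph{estimates} a number \emph{within} $\varepsilon$ if its error is at most $\varepsilon$ with probability at least $2/3$.

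\section{Preliminaries}
\label{sec:prelim}

We first describe the market and its equilibrium, and then turn to quantum computation.

\subsection{The trading game}
A \emph{market} consists of $(\Omega,\pi)$, a payoff $v\colon\Omega\to[-1,1]$ and signals $s_1,\dots,s_n$, which are functions on $\Omega$. The level sets of $s_i$ are the \emph{cells} of trader $i$. Her strategy is an $s_i$-measurable order $x_i\colon\Omega\to\R$. The price is $\sum_j x_j$, and she maximizes her expected profit $\langle x_i,v-\sum_jx_j\rangle$. Let
\[
P_i g=\E[g\mid s_i],\qquad H=\sum_{i=1}^nP_i .
\]
Each $P_i$ is an orthogonal projection, so $0\le H\le nI$. We are interested in the numbers
\begin{equation}\label{eq:J}
J_k=\langle v,(I+H)^{-k}v\rangle\in[0,1],\qquad k\in\{1,2\}.
\end{equation}
Their meaning is explained by the following well-known fact, which goes back to \cite{Radner1962}.

\begin{lemma}\label{lem:equilibrium}
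The game has a unique Nash equilibrium, given by $x_i=P_ie$ with $e=(I+H)^{-1}v$. In equilibrium the pricing error is $v-\sum_jx_j=e$, its mean square is $J_2$, and the total expected profit is $J_1-J_2$. Moreover, the equilibrium is the unique minimizer, over all strategy profiles, of
\begin{equation}\label{eq:F}
F(x)=\Big\|v-\sum_{i=1}^nx_i\Big\|^2+\sum_{i=1}^n\|x_i\|^2,
\end{equation}
and $\min F=J_1$.
\end{lemma}
\begin{proof}
The profit of trader $i$ is strictly concave in $x_i$. With $e=v-\sum_jx_j$ her first-order condition is $x_i=P_ie$. These conditions hold for all $i$ if and only if $(I+H)e=v$ and $x_i=P_ie$. They are also the first-order conditions of the strictly convex function $F$. Finally, $\|e\|^2=J_2$ and $\sum_i\langle x_i,e\rangle=\sum_i\|x_i\|^2=\langle He,e\rangle=\langle v-e,e\rangle=J_1-J_2$.
\end{proof}

\begin{remark}\label{rmk:readings}
The model has three further readings. (a) It is a Cournot oligopoly with inverse demand $v-\sum_jx_j$, where, as is customary under private information, quantities are not restricted in sign. (b) Problem \eqref{eq:F} is that of hedging a liability $v$ by claims $x_i$ written on the variables $s_i$, with a quadratic charge on each position. Then $J_1$ is the optimal cost and $J_2$ the mean-square hedging error. (c) Suppose $\E[v]=0$ and the price is $\lambda(\sum_jx_j+u)$, where the noise trade $u$ is independent and centred with variance $\sigma^2$. The orders are then $P_ie/\lambda$. Requiring the price to be the best linear predictor of $v$ given the order flow yields $\lambda^2\sigma^2=\langle v-He,He\rangle=J_1-J_2$. Thus $J_1$ and $J_2$ determine Kyle's $\lambda$ under linear pricing.
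\end{remark}

\subsection{Quantum computation}
We work with quantum circuits; see \cite{Kitaev2002} for background. Values of $v$ are dyadic rationals with $b$ bits. As usual, $\BQP$ is the class of promise problems that can be decided in quantum polynomial time with bounded error. We use three standard facts.
\begin{itemize}
\item \emph{Hadamard test.} Given a circuit preparing $\ket\Phi$ and a controlled unitary $V$, one obtains a circuit that accepts with probability $(1+\operatorname{Re}\bra\Phi V\ket\Phi)/2$.
\item \emph{Amplitude estimation} (\citealp{BHMT2002}). The acceptance probability of a circuit can be estimated within $\delta$ using the circuit and its inverse $O(1/\delta)$ times.
\item \emph{Universality} (\citealp{Shi2003}; \citealp{Aharonov2003}). Every problem in $\BQP$ is decided with error at most $1/100$ by uniform circuits of Hadamard, Toffoli and NOT gates, applied to $\ket{0\cdots0}$ and followed by a measurement of the first qubit.
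\end{itemize}

\section{The Complexity of Equilibrium Prices}
\label{sec:results}

In this section we state the results. We begin with upper bounds for arbitrary markets, and then show that the gap between them is real in two concrete input models. From now on $k\in\{1,2\}$ is fixed.

\subsection{Basic framework}
\label{subsec:basic}
The following two assumptions describe how an algorithm accesses the market.

\begin{assumption}[Classical access]\label{ass:classical}
There are procedures that (i) draw $\omega$ from $\pi$, (ii) evaluate $v$ at a given state, and (iii) given $i$ and $\omega$, draw a state from $\pi(\,\cdot\mid s_i=s_i(\omega))$.
\end{assumption}

\begin{assumption}[Quantum access]\label{ass:quantum}
Identify $g\colon\Omega\to\R$ with the vector $\sum_\omega\sqrt{\pi(\omega)}g(\omega)\ket\omega$. There are unitaries, available together with their inverses and controlled versions, that (i) prepare $\sum_\omega\sqrt{\pi(\omega)}\ket\omega$, (ii) map $\ket\omega\ket z$ to $\ket\omega\ket{z\oplus v(\omega)}$, and (iii) given $i$, apply the reflection $R_i=2P_i-I$.
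\end{assumption}

Part (iii) is in both cases access to the beliefs of the traders. In the two input models considered below, both assumptions can be implemented from one and the same input.

\begin{theorem}\label{thm:upper}
Let $\varepsilon\in(0,1/2]$.
\begin{itemize}
\item[(i)] Under Assumption~\ref{ass:quantum}, $J_k$ can be estimated within $\varepsilon$ using $O(1/\varepsilon)$ evaluations of $v$ and preparations of the prior, $O(\sqrt n\,\varepsilon^{-1}\log(1/\varepsilon))$ reflections, and a number of further gates that is polynomial in $n$, $\log|\Omega|$, $b$ and $1/\varepsilon$.
\item[(ii)] Under Assumption~\ref{ass:classical}, $J_k$ can be estimated within $\varepsilon$ using $\varepsilon^{-O(\sqrt n)}$ calls.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:upper} is proved in Section~\ref{subsec:proofupper}. Both algorithms rest on the same Chebyshev expansion, and part (i) is an application of the techniques of \cite{CKS2017} and \cite{LowChuang2019}. The remaining results show that the exponential term in (ii) cannot be avoided.

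\subsection{Independent shocks}
\label{subsec:coins}
We say that a market has \emph{independent shocks} if $\Omega=\{0,1\}^N$ with the uniform prior and $s_i(\omega)=(\omega_j)_{j\in\mathcal I_i}$ for known sets $\mathcal I_i\subset\{1,\dots,N\}$. The only black box is then $v$, exactly as in Monte Carlo pricing. In the hedging problem of Remark~\ref{rmk:readings}, the sets $\mathcal I_i$ are the sub-baskets on which options are available. The main result of the article is the following.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] For every market with independent shocks and every $\varepsilon\in(0,1/2]$, a quantum algorithm estimates $J_k$ within $\varepsilon$ using $O(1/\varepsilon)$ evaluations of $v$ and a number of gates polynomial in $n$, $N$, $b$ and $1/\varepsilon$.
\item[(ii)] There are constants $c>0$ and $n_0$ such that the following holds for all $n\ge n_0$. Let $N=2n$ and let trader $i$ observe all coins except those numbered $2i-1$ and $2i$. Every classical randomized algorithm that estimates $J_k$ within $1/400$ for all $v\colon\Omega\to\{-1,1\}$ makes at least $2^{c\sqrt n}$ evaluations of $v$ in the worst case.
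\end{itemize}
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{subsec:proofmain}. The classical algorithm in (ii) may choose its evaluation points adaptively and may use unlimited computing time. Together with Theorem~\ref{thm:upper}(ii), the result determines the classical query complexity at accuracy $1/400$ to be $2^{\Theta(\sqrt n)}$, while the quantum query complexity is bounded by a constant.

\subsection{Markets described by circuits}
\label{subsec:succinct}
We next remove the black box. A \emph{succinct market} has $\Omega=\{1,\dots,|\Omega|\}$ with the uniform prior. It is given by the number $|\Omega|$ in binary, a Boolean circuit computing $v$ and, for each trader, a Boolean circuit that maps $\omega$ to the sorted list of the states in her cell. This list is her signal. We say that a market has $r$ \emph{groups} if the traders are divided into $r$ known sets, each of which shares one signal.

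\begin{theorem}\label{thm:groups}
\begin{itemize}
\item[(i)] For markets with two groups, $J_k$ can be estimated within $\varepsilon$ under Assumption~\ref{ass:classical} with a number of calls polynomial in $n$ and $1/\varepsilon$. For succinct markets with two groups this takes classical polynomial time.
\item[(ii)] Deciding whether a succinct market has $J_k\ge1/100$ or $J_k\le1/1000$, given that one of the two holds, is $\BQP$-complete. It remains so for markets with three groups in which every cell has at most three states and $v$ takes values in $\{-1,0,1\}$.
\end{itemize}
\end{theorem}

The proof can be found in Section~\ref{subsec:proofgroups}. It also yields an unconditional lower bound for three groups, which is exponential in the number of bits of the state.

\begin{corollary}\label{cor:forrelation}
There are families of markets with three groups and $n=\Theta(\log^2|\Omega|)$, with $|\Omega|$ arbitrarily large, on which estimating $J_k$ within $1/1000$ under Assumption~\ref{ass:classical} requires $|\Omega|^{1/2}/(\log|\Omega|)^{O(1)}$ calls. Under Assumption~\ref{ass:quantum}, $O(\log|\Omega|)$ calls suffice.
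\end{corollary}

\subsection{Representing the strategies}
\label{subsec:strategies}
One may hope that the equilibrium strategies have short descriptions, for example as neural networks, even if these are hard to find. The threshold between two and three groups governs this question as well. We say that a class of succinct markets has \emph{small strategies} if there is a polynomial $p$ with the following property. For every market of description length $d$ in the class, every $i$ and every $\varepsilon\in(0,1]$, some Boolean circuit of size $p(d/\varepsilon)$ computes from the signal $s_i$ a dyadic order $\tilde x_i$ with $\|\tilde x_i-x_i\|\le\varepsilon$. Up to polynomial factors it is equivalent to use ReLU networks whose weights have polynomial bit length.

\begin{corollary}\label{cor:strategies}
Succinct markets with two groups have small strategies. If those with three groups have small strategies, then every language in $\BQP$ lies in the polynomial hierarchy.
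\end{corollary}

The latter inclusion is believed to be false, and it fails relative to an oracle (\citealp{RazTal2022}). Both corollaries are proved in Section~\ref{subsec:proofcor}.

\section{Proofs}
\label{sec:proofs}

Section~\ref{subsec:aux} provides three auxiliary results. Theorems~\ref{thm:upper}, \ref{thm:main} and \ref{thm:groups} are then proved in Sections~\ref{subsec:proofupper}, \ref{subsec:proofmain} and \ref{subsec:proofgroups}, and the corollaries in Section~\ref{subsec:proofcor}.

\subsection{Auxiliary results}
\label{subsec:aux}
The first lemma writes $J_k$ as a signed average of Chebyshev polynomials in $A=2H/n-I=\frac1n\sum_iR_i$.

\begin{lemma}\label{lem:chebyshev}
For $\varepsilon\in(0,1/2]$ there are $\ell=O(\sqrt n\log(1/\varepsilon))$ and an explicit probability vector $(p_0,\dots,p_\ell)$ such that
\begin{equation}\label{eq:Jtilde}
\tilde J=\sum_{j=0}^\ell p_j(-1)^j\langle v,\Ch_j(A)v\rangle
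\end{equation}
satisfies $|\tilde J-J_k|\le\varepsilon/2$.
\end{lemma}
\begin{proof}
Let $r=(\sqrt{n+1}-1)/(\sqrt{n+1}+1)$, so that $4r/(1-r)^2=n$ and $r\le e^{-2/\sqrt{n+1}}$. Let $K_1,K_2$ be independent with $\P(K_1=j)=\P(K_2=j)=\frac{1-r}{1+r}r^{|j|}$ for $j\in\Z$. The formula for the Poisson kernel gives
\[
\E\big[(-1)^{K_1}e^{\mathrm iK_1\vartheta}\big]=\frac{(1-r)^2}{(1-r)^2+2r(1+\cos\vartheta)}=\frac1{1+n(1+\cos\vartheta)/2}.
\]
Put $K=K_1+\dots+K_k$. We raise the identity to the power $k$ and take real parts. Since the spectrum of $A$ lies in $[-1,1]$, this yields $(I+H)^{-k}=\E[(-1)^K\Ch_{|K|}(A)]$. We have $\P(|K_1|>j)\le r^j$. Hence $\P(|K|>\ell)\le\varepsilon/4$ for $\ell=2\lceil\frac12\sqrt{n+1}\log(8/\varepsilon)\rceil$. Let $(p_j)$ be the law of $|K|\mathbf 1_{\{|K|\le\ell\}}$. The claim follows because $|\langle v,\Ch_j(A)v\rangle|\le1$ for all $j$.
\end{proof}

The next lemma constructs two priors with many equal moments. The duality between such priors and polynomial approximation is a standard tool in statistics, see \cite{Lepski1999} and \cite{CaiLow2011}. For $u\in[0,1/4]$ let $B_u$ be binomial with parameters $n$ and $u$, and set $\varphi(u)=\E[(1+B_u)^{-k}]$. Then
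\begin{equation}\label{eq:phi}
0\le\varphi\le1,\qquad\varphi(0)=1,\qquad \varphi(u)\le\E\Big[\frac1{1+B_u}\Big]\le\frac1{(n+1)u}.
\end{equation}

\begin{lemma}\label{lem:moments}
Let $n\ge32$ and $D=\lfloor\sqrt n/12\rfloor$. There are probability measures $\rho_0,\rho_1$ on $[0,1/4]$ that have the same moments up to order $D$ and satisfy $\int\varphi\,d\rho_1-\int\varphi\,d\rho_0\ge1/2$.
\end{lemma}
\begin{proof}
Suppose that a polynomial $q$ of degree at most $D$ satisfies $|q-\varphi|\le1/4$ on $[0,1/4]$. Then $|q-1/2|\le3/4$ there, and Markov's inequality for polynomials gives $|q'|\le6D^2$. Hence $q(0)-q(8/n)\le48D^2/n\le1/3$. But \eqref{eq:phi} gives $q(0)-q(8/n)\ge3/4-3/8>1/3$, a contradiction.

By the theorems of Hahn--Banach and Riesz, there is therefore a signed measure of total variation $1$ that annihilates all polynomials of degree at most $D$ and integrates $\varphi$ to at least $1/4$. Its positive and negative parts both have mass $1/2$. Multiplying them by $2$ gives $\rho_1$ and $\rho_0$.
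\end{proof}

The third lemma shows that adaptive evaluations cannot distinguish two Gaussian fields whose covariances are entrywise close, provided that both contain white noise.

\begin{lemma}\label{lem:gauss}
Let $|\Omega|\ge2$ and let $G_0,G_1$ be centred Gaussian fields on $\Omega$ with unit variances. Suppose that both covariance matrices are at least $I/2$ and that they differ by at most $\eta$ in each entry. If a randomized algorithm evaluates a field at $t$ adaptively chosen points, then its acceptance probabilities under $G_0$ and $G_1$ differ by at most $t\sqrt{7\eta\log|\Omega|}$.
\end{lemma}
\begin{proof}
We may assume that the algorithm is deterministic and that it evaluates exactly $t$ distinct points. The vector $y\in\R^t$ of answers determines the list of these points. Let $\Sigma_\iota(y)$ be the covariance matrix of $G_\iota$ on this list, for $\iota\in\{0,1\}$. Each point is a function of the earlier answers. Multiplying the successive conditional densities thus shows that the density $f_\iota(y)$ of the answers equals the $\mathcal N(0,\Sigma_\iota(y))$-density at $y$.

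In operator norm, $\Sigma_1-\Sigma_0$ is at most $t\eta$, and hence $\Sigma_1^{-1}-\Sigma_0^{-1}$ is at most $4t\eta$. By Weyl's inequality the ordered eigenvalues of $\Sigma_0$ and $\Sigma_1$ differ by at most $t\eta$. They are all at least $1/2$, so $|\log\det\Sigma_1-\log\det\Sigma_0|\le2t^2\eta$. Consequently,
\[
\log\frac{f_0(y)}{f_1(y)}\le2t\eta|y|^2+t^2\eta .
\]
Under $G_0$ we have $|y|^2\le t\max_\omega G_0(\omega)^2$. Since $\E[e^{G_0(\omega)^2/4}]=\sqrt2$, Jensen's inequality gives $\E[\max_\omega G_0(\omega)^2]\le4\log(\sqrt2|\Omega|)$. The relative entropy of $f_0$ with respect to $f_1$ is therefore at most $t^2\eta(8\log|\Omega|+4\log2+1)\le14t^2\eta\log|\Omega|$. Pinsker's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
\label{subsec:proofupper}
By Lemma~\ref{lem:chebyshev} it suffices to estimate $\tilde J$ within $\varepsilon/2$.

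\begin{proof}[Proof of Theorem~\ref{thm:upper}]
$ $\newline
\textbf{1. A quantum walk:} Add a register for the index of a trader and let $\ket u=n^{-1/2}\sum_i\ket i$. Define
\[
\Pi=\ket u\bra u\otimes I,\qquad M=2\Pi-I,\qquad R=\sum_i\ket i\bra i\otimes R_i,\qquad W=MR.
\]
As $M^2=R^2=I$, we have $(W+W^{-1})\Pi=2\Pi R\Pi$. So $(W+W^{-1})/2$ maps $\ket u\otimes g$ to $\ket u\otimes Ag$. Furthermore, $MW^jM=W^{-j}$, and hence $\Pi W^j\Pi=\frac12\Pi(W^j+W^{-j})\Pi$. Together these identities give
\begin{equation}\label{eq:walk}
\Pi W^j\Pi=\ket u\bra u\otimes\Ch_j(A).
\end{equation}

\textbf{2. The quantum estimator:} With one preparation of the prior and two evaluations of $v$ we prepare
\[
\ket\Phi=\sum_{j=0}^\ell\sqrt{p_j}\ket j\otimes\frac{\ket0+\ket1}{\sqrt2}\otimes\ket u\otimes\sum_\omega\sqrt{\pi(\omega)}\ket\omega\Big(v(\omega)\ket0+\sqrt{1-v(\omega)^2}\ket1\Big).
\]
Let $V=\sum_{j,\beta}\ket{j,\beta}\bra{j,\beta}\otimes(-W)^j\otimes Z^\beta$, where $\beta\in\{0,1\}$ and $Z=\operatorname{diag}(1,-1)$ acts on the last qubit. This unitary uses $\ell$ controlled reflections and no evaluation of $v$. Since $(I+Z)/2=\ket0\bra0$, identity \eqref{eq:walk} gives $\bra\Phi V\ket\Phi=\tilde J$. The Hadamard test and amplitude estimation thus estimate $\tilde J$ within $\varepsilon/4$ using $O(1/\varepsilon)$ repetitions. All other operations can be implemented with polynomially many gates up to an exponentially small error. This proves (i).

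\textbf{3. The classical estimator:} The recursion $\Ch_{j+1}=2x\Ch_j-\Ch_{j-1}$ shows that the coefficients of $\Ch_j(2x-1)$ have absolute sum at most $7^j$. Hence $\tilde J=\sum_{l\le\ell}c_l\langle v,(H/n)^lv\rangle$ with explicit numbers $c_l$ such that $\sum_l|c_l|\le7^\ell$. Now $H/n$ is the transition operator of the Markov chain that picks a random trader and draws a state from her beliefs. Thus $\langle v,(H/n)^lv\rangle=\E[v(\omega_0)v(\omega_l)]$ for this chain, started from $\pi$. Choosing $l$ with probability proportional to $|c_l|$ gives an unbiased estimator of $\tilde J$ that is bounded by $7^\ell$. The average of $O(49^\ell\varepsilon^{-2})$ copies has the required accuracy, which proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:proofmain}
We outline the lower bound before giving the details. With independent shocks, $H$ is diagonal in the Fourier basis, and $J_k$ essentially measures the Fourier weight of $v$ on the characters that few traders can predict. We draw $v$ from one of two random fields whose weights on these characters differ by a constant. An algorithm that evaluates $v$ only sees correlations between pairs of points. These are moments of a mixing measure on $[-1/3,0]$. The low moments can be made equal by Lemma~\ref{lem:moments}, and the high moments are exponentially small. It matters that each trader misses two coins. With one coin the interval would be $[-1,0]$, and the high moments would not decay.

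\begin{proof}[Proof of Theorem~\ref{thm:main}]
$ $\newline
\textbf{1. The quantum algorithm:} The prior is prepared by $N$ Hadamard gates. The operator $R_i$ is the reflection about the uniform superposition on the qubits outside $\mathcal I_i$, which takes $O(N)$ gates. So (i) follows from Theorem~\ref{thm:upper}(i). The remaining steps prove (ii).

\textbf{2. Diagonalizing $H$:} We group the coins in pairs and write $\omega=(\omega_1,\dots,\omega_n)$ with $\omega_i\in\{0,1\}^2$. For $S=(S_1,\dots,S_n)\in\Omega$ let $\chi_S(\omega)=(-1)^{\sum_iS_i\cdot\omega_i}$. These functions form an orthonormal basis, and $P_i\chi_S=\mathbf 1_{\{S_i=0\}}\chi_S$. With $m(S)=\#\{i\colon S_i=0\}$ we obtain
\[
Q(g):=\langle g,(I+H)^{-k}g\rangle=\sum_S\frac{\langle g,\chi_S\rangle^2}{(1+m(S))^k}.
\]
In particular, $\sqrt Q$ is a norm, $\sqrt{Q(g)}\le\|g\|$, and $J_k=Q(v)$.

\textbf{3. Two Gaussian fields:} For $u\in[0,1/4]$ let $\nu_u$ be the law of $S$ under which the $S_i$ are independent, equal $0$ with probability $u$, and take each other value with probability $(1-u)/3$. Under $\nu_u$ the variable $m(S)$ has the law of $B_u$. Also, $\nu_u(S)\le3^{-n}$, and $\nu_{1/4}$ is uniform. With $D,\rho_0,\rho_1$ from Lemma~\ref{lem:moments} and independent standard normal variables $\xi_S$ we define, for $\iota\in\{0,1\}$,
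\[
w_\iota(S)=\frac12\nu_{1/4}(S)+\frac12\int\nu_u(S)\,\rho_\iota(du),\qquad G_\iota=\sum_S\sqrt{w_\iota(S)}\,\xi_S\chi_S .
\]
The three non-trivial characters of $\{0,1\}^2$ sum to $-1$ at every non-zero point. Hence, if $\omega$ and $\omega'$ differ in exactly $d$ pairs, then
\[
\E[G_\iota(\omega)G_\iota(\omega')]=\frac12\mathbf 1_{\{d=0\}}+\frac12\int\Big(\frac{4u-1}3\Big)^d\rho_\iota(du).
\]
The variances equal $1$. The second term is a positive semidefinite kernel, so both covariance matrices are at least $I/2$. Their entries agree for $d\le D$. For $d>D$ they differ by at most $3^{-D}$, since $|4u-1|\le1$. By Lemma~\ref{lem:gauss} and $7\log4\le10$, an algorithm with $t$ evaluations distinguishes $G_0$ from $G_1$ with advantage at most
\begin{equation}\label{eq:advantage}
t\sqrt{10n\,3^{-D}} .
\end{equation}

\textbf{4. The values for the two fields:} The variable $Q(G_\iota)=\sum_Sw_\iota(S)\xi_S^2(1+m(S))^{-k}$ has mean
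\[
\mu_\iota=\frac12\varphi(1/4)+\frac12\int\varphi\,d\rho_\iota\in[0,1]
\]
and variance at most $2\sum_Sw_\iota(S)^2\le2\cdot3^{-n}$. Lemma~\ref{lem:moments} gives $\mu_1-\mu_0\ge1/4$.

\textbf{5. Rounding to a binary payoff:} Let $\bar G_\iota=\max(-4,\min(G_\iota,4))$. Given $G_\iota$, let the values $v_\iota(\omega)\in\{-1,1\}$ be independent with means $\bar G_\iota(\omega)/4$, and put $\zeta=v_\iota-\bar G_\iota/4$. By Step~2,
\[
\big|4\sqrt{Q(v_\iota)}-\sqrt{Q(G_\iota)}\big|\le\|G_\iota-\bar G_\iota\|+4\sqrt{Q(\zeta)} .
\]
For the first term we have
\[
\E\big[\|G_\iota-\bar G_\iota\|^2\big]=\frac2{\sqrt{2\pi}}\int_0^\infty s^2e^{-(4+s)^2/2}\,ds\le\frac{e^{-8}}{16\sqrt{2\pi}}\le10^{-5}.
\]
So this term is at most $0.032$ with probability at least $0.99$. For the second term, the values of $\zeta$ are conditionally independent and centred, with variance at most $1$. Thus $\E[\langle\zeta,\chi_S\rangle^2]\le4^{-n}$, and $\E[Q(\zeta)]\le\varphi(1/4)\le4/n$ by \eqref{eq:phi}. Combining these bounds with Step~4 shows that, for all large $n$,
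\begin{equation}\label{eq:concentration}
\P\Big(\big|4\sqrt{Q(v_\iota)}-\sqrt{\mu_\iota}\big|\le0.035\Big)\ge0.98 .
\end{equation}

\textbf{6. Conclusion:} On the events in \eqref{eq:concentration} we have $Q(v_1)\ge(\sqrt{\mu_1}-0.035)^2/16$ and $Q(v_0)\le(\sqrt{\mu_0}+0.035)^2/16$. These two bounds differ by
\[
\frac{\mu_1-\mu_0-0.07(\sqrt{\mu_1}+\sqrt{\mu_0})}{16}\ge\frac{0.11}{16}>\frac2{400}.
\]
Suppose that an algorithm estimates $J_k$ within $1/400$ using $t$ evaluations. Comparing its output with the midpoint of the two bounds identifies $\iota$ with probability at least $0.98\cdot2/3>0.65$, for either value of $\iota$. An evaluation of $v_\iota$ at a new point can be simulated by one evaluation of $G_\iota$ and a coin toss. Hence \eqref{eq:advantage} is at least $0.3$, and so $t\ge3^{D/2}/(11\sqrt n)$. Since $D=\lfloor\sqrt n/12\rfloor$, this proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:groups}}
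\label{subsec:proofgroups}
The hardness rests on an embedding of quantum circuits into markets. When every group is large, competition drives the mean of the pricing error on each cell to nearly zero. The pricing error is then close to the projection of $v$ onto the kernel of $H$. We choose three partitions such that this kernel consists of the histories of a given circuit, in the sense of \cite{Kitaev2002}. Negative amplitudes are handled by doubling each state, a device used for instance by \cite{Janzing2007} and \cite{CGW2014}.

Call an orthogonal matrix indexed by $\{0,1\}^N$ \emph{admissible} if each row and each column has exactly two non-zero entries, equal to $\pm1/\sqrt2$. We assume that their positions and signs are computed by given Boolean circuits. The Hadamard gate $\had_j$ on qubit $j$ is admissible. A signed permutation matrix $X$ is a product of two admissible matrices, namely $X=(X\had_1)\had_1$. We write $\mathbf 1$ for the all-ones vector.

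\begin{lemma}\label{lem:embedding}
Let $L\ge100$ be even, let $U$ be a product of $L$ admissible matrices and let $\alpha=2^{-N}\mathbf 1^\top U\mathbf 1$. One can construct in polynomial time a succinct market with three groups, $n=\Theta(L^2)$, $|\Omega|=(9L+1)2^{N+1}$, cells of at most three states and $v\in\{-1,0,1\}$, such that
\[
0\le J_k-C_L(1+\alpha)\le0.0006 .
\]
Here $C_L\in[1/189,\,0.0055]$ depends only on $L$. The payoff does not depend on the matrices, and each cell is determined by $O(1)$ of their rows and columns.
\end{lemma}
\begin{proof}
\textbf{1. The states:} Let $T=3L$. Let $U_{L+1},\dots,U_{2L}$ be the factors of $U$ in the order in which they are applied, and let $U_t=\had_1$ for all other $t\in\{1,\dots,T\}$. For $0\le t\le T$ let $V_t=\{t\}\times\{0,1\}^N$. The elements of $V_t$ are called \emph{vertices}, and they are even or odd according to $t$. For each non-zero entry $U_t(z',z)$ we introduce an \emph{edge} $f$ between $(t-1,z)$ and $(t,z')$, with sign $\operatorname{sgn}(f)=\sqrt2\,U_t(z',z)$. Let $E_t$ be the set of these edges. Every edge has one even and one odd endpoint, and every vertex of $V_{t-1}\cup V_t$ lies on exactly two edges of $E_t$.

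Let $\mathcal W$ be the set of all vertices and edges, so that $|\mathcal W|=(3T+1)2^N$. We take $\Omega=\mathcal W\times\{-1,1\}$, numbered in an efficiently computable way. The \emph{lift} of $y\colon\mathcal W\to\R$ is the function $(w,\sigma)\mapsto\sigma y(w)$. The payoff $v$ is the lift of the indicator function $y_v$ of the union of all $V_t$ with $t$ even and $t\in[0,L]\cup[2L,3L]$.

\textbf{2. The three partitions:} The first partition consists of the \emph{ties} $\{(w,1),(w,-1)\}$, $w\in\mathcal W$. Next, let $w\in V_{t-1}\cup V_t$ and let $f,f'$ be its two edges in $E_t$, in a fixed order. We divide the six states over $w,f,f'$ into the cells
\begin{align*}
&\{(w,1),(f,-1)\},\quad\{(w,-1),(f',1)\},\quad\{(f,1),(f',-1)\}&&\text{if $w$ is even},\\
&\{(w,-\sigma),(f,\sigma\operatorname{sgn}(f)),(f',\sigma\operatorname{sgn}(f'))\},\quad\sigma=\pm1,&&\text{if $w$ is odd}.
\end{align*}
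The second partition consists of these cells for all $t$ and $w\in V_{t-1}$, together with the ties over $V_T$. The third consists of these cells for all $t$ and $w\in V_t$, together with the ties over $V_0$. Each partition is the information of a group of $10^7T^2$ traders. Thus $H=10^7T^2H_0$, where $H_0$ is the sum of the three conditional expectations.

\textbf{3. Histories lie in the kernel:} For $\psi\in\R^{\{0,1\}^N}$ let $\psi_t=U_t\cdots U_1\psi$. Define $\Gamma\psi\colon\mathcal W\to\R$ to be $\psi_t$ on $V_t$ for even $t$, to be $\sqrt2\psi_t$ on $V_t$ for odd $t$, and to take on each edge the value at its even endpoint.

For given $t$, let $C_t$ be the map that copies values from the even one of $V_{t-1},V_t$ to $E_t$. Let $S_t$ be the map from $E_t$ to the odd one, which forms the signed sum over the two edges at each vertex. Both maps have norm $\sqrt2$. Moreover, $S_tC_t=\sqrt2U_t$ for odd $t$ and $S_tC_t=\sqrt2U_t^\top$ for even $t$. It follows that the lift of $\Gamma\psi$ sums to zero on every cell. Hence it lies in $\ker H_0$.

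\textbf{4. The spectral gap:} For $g\colon\Omega\to\R$ let $Bg$ be the vector of its sums over the cells of the three partitions, and put $r=|Bg|$. Since cells have at most three states,
\begin{equation}\label{eq:cellsums}
r^2/3\le g^\top H_0g\le3|g|^2 .
\end{equation}
In particular $B$ has norm at most $3$. Write $g=g_s+g_a$, where $g_s(w,1)=g_s(w,-1)$ and $g_a$ is the lift of some $y$. The ties give $|g_s|\le r/\sqrt2$, and so $|Bg_a|\le4r$.

Let $y_t$ and $y^t$ be the restrictions of $y$ to $V_t$ and $E_t$. Let $t_0$ be the even and $t_1$ the odd one of $t-1,t$, and define
\[
a_t=y^t-C_ty_{t_0},\qquad b_t=y_{t_1}-S_ty^t .
\]
Up to sign, the entries of these vectors are distinct entries of $Bg_a$. By the Cauchy--Schwarz inequality,
\[
\Delta:=\sum_{t=1}^T(|a_t|+|b_t|)\le4r\sqrt{2T}.
\]
Put $\hat y_t=y_t$ for even $t$ and $\hat y_t=y_t/\sqrt2$ for odd $t$. From $y_{t_1}=S_tC_ty_{t_0}+S_ta_t+b_t$ and Step~3 we get $|\hat y_t-U_t\hat y_{t-1}|\le|a_t|+|b_t|$ for either parity of $t$. With $\psi=y_0$ this gives $|\hat y_t-\psi_t|\le\Delta$ for all $t$. Hence $y-\Gamma\psi$ has norm at most $3\Delta$ on each of the $2T+1\le3T$ sets $V_t$ and $E_t$, and
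\[
|y-\Gamma\psi|^2\le27T\Delta^2\le864T^2r^2 .
\]
Lifting doubles the squared norm. So $g$ is at distance at most $r+42Tr\le43Tr$ from the lift of $\Gamma\psi$. In view of \eqref{eq:cellsums}, $\ker H_0$ consists exactly of the lifts of the vectors $\Gamma\psi$, and all non-zero eigenvalues of $H_0$ are at least $1/(3\cdot43^2T^2)\ge1/(6000T^2)$. If $\Pi_0$ denotes the orthogonal projection onto $\ker H_0$, it follows that
\begin{equation}\label{eq:nearprojection}
0\le J_k-\|\Pi_0v\|^2\le6000/10^7=0.0006 .
\end{equation}

\textbf{5. The projection of the payoff:} Each of the $T/2+1$ even sets $V_t$ contributes $|\psi|^2$ to $|\Gamma\psi|^2$. Each of the $T/2$ odd ones, and each of the $T$ sets $E_t$, contributes $2|\psi|^2$. Thus $\Gamma^\top\Gamma=(7T/2+1)I$. For even $t$ we have $\psi_t=\psi$ if $t\le L$, and $\psi_t=U\psi$ if $t\ge2L$. Hence $\Gamma^\top y_v=(L/2+1)(\mathbf 1+U^\top\mathbf 1)$, and
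\[
\|\Pi_0v\|^2=\frac{|\Gamma^\top y_v|^2}{|\mathcal W|(7T/2+1)}=C_L(1+\alpha),\qquad C_L=\frac{2(L/2+1)^2}{(9L+1)(21L/2+1)} .
\]
The numbers $C_L$ decrease to $1/189$, and $C_{100}<0.0055$. Together with \eqref{eq:nearprojection} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
$ $\newline
\textbf{1. Two groups:} Let the groups have $n_1$ and $n_2$ members and conditional expectations $P$ and $P'$. Their total orders are $X=n_1Pe$ and $X'=n_2P'e$. With $a=n_1/(n_1+1)$ and $a'=n_2/(n_2+1)$, the relation $e=v-X-X'$ gives $X=aP(v-X')$ and $X'=a'P'(v-X)$. Iterating, we obtain
\begin{equation}\label{eq:series}
X=aPv-aa'PP'v+a^2a'PP'Pv-\cdots
\end{equation}
and similarly for $X'$. The $j$-th coefficient is at most $(n/(n+1))^j$ in absolute value. So the coefficients have absolute sum at most $n$, and truncating after $O(n\log(n/\varepsilon))$ terms changes $X$ uniformly by at most $\varepsilon/20$.

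A product of conditional expectations applied to $v$ is the expected payoff at the end of a random walk that draws from the corresponding beliefs in turn (cf.\ \citealp{Samet1998}). We choose a term of the truncated expansion of $e=v-X-X'$ with probability proportional to the absolute value of its coefficient, and run this walk from a given state $\omega$. After reweighting, this gives a random variable $Y(\omega)$ with $|Y(\omega)|\le2n+1$ whose mean is within $\varepsilon/10$ of $e(\omega)$. Let $\omega\sim\pi$ and let $Y,Y'$ be independent copies given $\omega$. As $\|e\|\le1$, the means of $v(\omega)Y(\omega)$ and $Y(\omega)Y'(\omega)$ are within $\varepsilon/2$ of $J_1$ and $J_2$, respectively. Averaging $O(n^4\varepsilon^{-2})$ samples proves the first claim of (i). For a succinct market, Assumption~\ref{ass:classical} can be implemented in polynomial time with exponentially small error, which gives the second claim.

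\textbf{2. Membership in $\BQP$:} We verify Assumption~\ref{ass:quantum} for succinct markets; only (iii) needs an argument. The map that sends $\omega$ to its cell and its position in that cell is injective. Both the map and its inverse are efficiently computable, so it can be applied reversibly without leaving garbage. We apply it, reflect the position register about the uniform superposition of the positions that exist in the cell, and undo the map. This implements $R_i$ with polynomially many gates and exponentially small error. Theorem~\ref{thm:upper}(i) with $\varepsilon=1/250$ now decides the problem.

\textbf{3. Hardness:} Let $V$ be a circuit of Hadamard, Toffoli and NOT gates on $N$ qubits. Suppose that on input $\ket{0\cdots0}$ its first qubit is measured as $0$ with probability $p\ge0.99$ for yes-instances and $p\le0.01$ for no-instances. Let $X_1$ be the NOT gate on the first qubit and set
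\[
U=\had^{\otimes N}V^\top\had_1X_1\had_1V\had^{\otimes N}.
\]
Since $\had_1X_1\had_1$ acts as $\operatorname{diag}(1,-1)$ on the first qubit, $2^{-N}\mathbf 1^\top U\mathbf 1=2p-1$. The Hadamard gates in $U$ occur in pairs, and each other gate is a product of two admissible matrices. Hence $U$ is a product of an even number $L$ of admissible matrices. Inserting pairs $\had_1\had_1$ we may assume that $L\ge100$. The market of Lemma~\ref{lem:embedding} has $J_k\ge1.98/189>1/100$ for yes-instances, and $J_k\le0.02\cdot0.0055+0.0006<1/1000$ for no-instances. This proves (ii).
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:forrelation} and~\ref{cor:strategies}}
\label{subsec:proofcor}

\begin{proof}[Proof of Corollary~\ref{cor:forrelation}]
For $f,g\colon\{0,1\}^N\to\{-1,1\}$ let $U=\operatorname{diag}(f)\had^{\otimes N}\operatorname{diag}(g)$ and $\alpha=2^{-N}\mathbf 1^\top U\mathbf 1$. \cite{AA2018} prove that a classical randomized algorithm needs at least a constant times $2^{N/2}/N$ evaluations of $f$ and $g$ to distinguish $\alpha\ge3/5$ from $|\alpha|\le1/100$. For even $N\ge96$ we apply Lemma~\ref{lem:embedding} with $L=N+4$. Each call under Assumption~\ref{ass:classical} can be simulated by $O(1)$ evaluations of $f$ and $g$. The ranges of $J_k$ in the two cases are separated by at least $0.59/189-0.0006>2/1000$. Since $|\Omega|=\Theta(N2^N)$ and $n=\Theta(N^2)$, the lower bound follows. The upper bound is Theorem~\ref{thm:upper}(i).
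\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strategies}]
For two groups we fix the randomness of a Monte Carlo estimator. This is the technique by which neural networks are constructed for Kolmogorov equations in \cite{Grohs2023} and for optimal stopping in \cite{Gonon2024}. A trader of the first group orders $x_i=X/n_1$. Every term of \eqref{eq:series} begins with $P$. Hence the random walk estimator of $x_i$ depends on $\omega$ only through $s_i(\omega)$. With a suitable truncation and rounding, it is a polynomial-time function of $s_i(\omega)$ and a random bit string, it is bounded by $n$, and its bias is at most $\varepsilon/2$. The average $\tilde x_i$ over $\lceil4n^2/\varepsilon^2\rceil$ independent strings therefore satisfies $\E[\|\tilde x_i-x_i\|^2]\le\varepsilon^2$. Some choice of the strings achieves this bound, and we hard-wire it into a circuit. The second group is treated in the same way.

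Now suppose that markets with three groups have small strategies. Reduce a language in $\BQP$ to Theorem~\ref{thm:groups}(ii) with $k=1$. For yes-instances, every profile $\tilde x$ has $F(\tilde x)\ge J_1\ge0.01$ by Lemma~\ref{lem:equilibrium}. For no-instances, take circuits with $\|\tilde x_i-x_i\|\le\varepsilon=1/(50n)$. Since $F$ is quadratic and minimized at $x$,
\[
F(\tilde x)\le J_1+(n^2+n)\varepsilon^2\le0.002 .
\]
For given circuits, $F(\tilde x)$ is an average over $\Omega$ of non-negative dyadic numbers computable in polynomial time. So it is a $\#\mathsf P$ function divided by a known integer. By \cite{Stockmeyer1985}, such a function can be approximated within a factor $2$ in deterministic polynomial time with a $\Sigma_2^p$ oracle. Guessing the circuits and then approximating $F$ shows that the complement of the language lies in $\Sigma_3^p$.
\end{proof}

{\small
\begin{thebibliography}{99}

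\bibitem[Aaronson and Ambainis(2018)]{AA2018}
S.~Aaronson and A.~Ambainis. Forrelation: a problem that optimally separates quantum from classical computing. \emph{SIAM J. Comput.}, 47(3):982--1038, 2018.

\bibitem[Aharonov(2003)]{Aharonov2003}
D.~Aharonov. A simple proof that Toffoli and Hadamard are quantum universal. \emph{Preprint, arXiv quant-ph/0301040}, 2003.

\bibitem[Andoni et~al.(2019)]{Andoni2019}
A.~Andoni, R.~Krauthgamer, and Y.~Pogrow. On solving linear systems in sublinear time. In \emph{Proc. ITCS}, 2019.

\bibitem[van Apeldoorn and Gily\'en(2019)]{Apeldoorn2019}
J.~van Apeldoorn and A.~Gily\'en. Quantum algorithms for zero-sum games. \emph{Preprint, arXiv 1904.03180}, 2019.

\bibitem[Babbush et~al.(2021)]{Babbush2021}
R.~Babbush, J.~R. McClean, M.~Newman, C.~Gidney, S.~Boixo, and H.~Neven. Focus beyond quadratic speedups for error-corrected quantum advantage. \emph{PRX Quantum}, 2:010103, 2021.

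\bibitem[Babbush et~al.(2023)]{Babbush2023}
R.~Babbush, D.~W. Berry, R.~Kothari, R.~D. Somma, and N.~Wiebe. Exponential quantum speedup in simulating coupled classical oscillators. \emph{Phys. Rev. X}, 13:041041, 2023.

\bibitem[Brassard et~al.(2002)]{BHMT2002}
G.~Brassard, P.~H{\o}yer, M.~Mosca, and A.~Tapp. Quantum amplitude amplification and estimation. \emph{Contemp. Math.}, 305:53--74, 2002.

\bibitem[Cai and Low(2011)]{CaiLow2011}
T.~T. Cai and M.~G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.}, 39(2):1012--1041, 2011.

\bibitem[Chakrabarti et~al.(2021)]{Chakrabarti2021}
S.~Chakrabarti, R.~Krishnakumar, G.~Mazzola, N.~Stamatopoulos, S.~Woerner, and W.~J. Zeng. A threshold for quantum advantage in derivative pricing. \emph{Quantum}, 5:463, 2021.

\bibitem[Childs et~al.(2014)]{CGW2014}
A.~M. Childs, D.~Gosset, and Z.~Webb. The Bose--Hubbard model is QMA-complete. In \emph{Proc. ICALP}, 2014.

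\bibitem[Childs et~al.(2017)]{CKS2017}
A.~M. Childs, R.~Kothari, and R.~D. Somma. Quantum algorithm for systems of linear equations with exponentially improved dependence on precision. \emph{SIAM J. Comput.}, 46(6):1920--1950, 2017.

\bibitem[Cifuentes et~al.(2024)]{Cifuentes2024}
S.~Cifuentes, S.~Wang, T.~L. Silva, M.~Berta, and L.~Aolita. Quantum computational complexity of matrix functions. \emph{Preprint, arXiv 2410.13937}, 2024.

\bibitem[Dalzell et~al.(2023)]{Dalzell2023}
A.~M. Dalzell, S.~McArdle, M.~Berta, et~al. Quantum algorithms: a survey of applications and end-to-end complexities. \emph{Preprint, arXiv 2310.03011}, 2023.

\bibitem[Ghysels and Morgan(2024)]{Ghysels2024}
E.~Ghysels and J.~Morgan. On quantum ambiguity and potential exponential computational speed-ups to solving dynamic asset pricing models. \emph{Preprint, arXiv 2405.01479}, 2024.

\bibitem[Gonon(2024)]{Gonon2024}
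L.~Gonon. Deep neural network expressivity for optimal stopping problems. \emph{Finance Stoch.}, 28, 2024.

\bibitem[Grohs et~al.(2023)]{Grohs2023}
P.~Grohs, F.~Hornung, A.~Jentzen, and P.~von Wurstemberger. A proof that artificial neural networks overcome the curse of dimensionality in the numerical approximation of Black--Scholes partial differential equations. \emph{Mem. Amer. Math. Soc.}, 284(1410), 2023.

\bibitem[Gr{\o}nlund and Larsen(2024)]{Gronlund2024}
A.~Gr{\o}nlund and K.~G. Larsen. An exponential separation between quantum and quantum-inspired classical algorithms for linear systems. \emph{Preprint, arXiv 2411.02087}, 2024.

\bibitem[Harrow et~al.(2009)]{HHL2009}
A.~W. Harrow, A.~Hassidim, and S.~Lloyd. Quantum algorithm for linear systems of equations. \emph{Phys. Rev. Lett.}, 103:150502, 2009.

\bibitem[Herman et~al.(2023)]{Herman2023}
D.~Herman, C.~Googin, X.~Liu, Y.~Sun, A.~Galda, I.~Safro, M.~Pistoia, and Y.~Alexeev. Quantum computing for finance. \emph{Nat. Rev. Phys.}, 5:450--465, 2023.

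\bibitem[Herman et~al.(2026)]{Herman2026}
D.~Herman, Y.~Sun, J.-P. Liu, M.~Pistoia, C.~Che, R.~Otter, S.~Chakrabarti, and A.~W. Harrow. Quantum speedups for derivative pricing beyond Black--Scholes. \emph{Preprint, arXiv 2602.03725}, 2026.

\bibitem[Huang and Rebentrost(2024)]{Huang2024}
P.-W. Huang and P.~Rebentrost. Quantum algorithm for large-scale market equilibrium computation. \emph{Preprint, arXiv 2405.13788}, 2024.

\bibitem[Hull et~al.(2020)]{Hull2020}
I.~Hull, O.~Sattath, E.~Diamanti, and G.~Wendin. Quantum technology for economists. \emph{Preprint, arXiv 2012.04473}, 2020.

\bibitem[Janzing and Wocjan(2007)]{Janzing2007}
D.~Janzing and P.~Wocjan. A simple PromiseBQP-complete matrix problem. \emph{Theory Comput.}, 3:61--79, 2007.

\bibitem[Kitaev et~al.(2002)]{Kitaev2002}
A.~Yu. Kitaev, A.~H. Shen, and M.~N. Vyalyi. \emph{Classical and Quantum Computation}. American Mathematical Society, 2002.

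\bibitem[Kyle(1985)]{Kyle1985}
A.~S. Kyle. Continuous auctions and insider trading. \emph{Econometrica}, 53(6):1315--1335, 1985.

\bibitem[Lambert et~al.(2018)]{Lambert2018}
N.~S. Lambert, M.~Ostrovsky, and M.~Panov. Strategic trading in informationally complex environments. \emph{Econometrica}, 86(4):1119--1157, 2018.

\bibitem[Lepski et~al.(1999)]{Lepski1999}
O.~Lepski, A.~Nemirovski, and V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields}, 113:221--253, 1999.

\bibitem[Li et~al.(2025)]{Li2025}
T.~Li, X.~Wang, and Y.~Zhang. Near-optimal quantum algorithms for computing (coarse) correlated equilibria of general-sum games. \emph{Preprint, arXiv 2510.16782}, 2025.

\bibitem[Low and Chuang(2019)]{LowChuang2019}
G.~H. Low and I.~L. Chuang. Hamiltonian simulation by qubitization. \emph{Quantum}, 3:163, 2019.

\bibitem[Montanaro(2015)]{Montanaro2015}
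A.~Montanaro. Quantum speedup of Monte Carlo methods. \emph{Proc. R. Soc. A}, 471:20150301, 2015.

\bibitem[Montanaro and Shao(2024)]{MontanaroShao2024}
A.~Montanaro and C.~Shao. Quantum and classical query complexities of functions of matrices. In \emph{Proc. STOC}, 2024.

\bibitem[Radner(1962)]{Radner1962}
R.~Radner. Team decision problems. \emph{Ann. Math. Statist.}, 33(3):857--881, 1962.

\bibitem[Raz and Tal(2022)]{RazTal2022}
R.~Raz and A.~Tal. Oracle separation of BQP and PH. \emph{J. ACM}, 69(4), 2022.

\bibitem[Rebentrost and Lloyd(2018)]{Rebentrost2018}
P.~Rebentrost and S.~Lloyd. Quantum computational finance: quantum algorithm for portfolio optimization. \emph{Preprint, arXiv 1811.03975}, 2018.

\bibitem[Samet(1998)]{Samet1998}
D.~Samet. Iterated expectations and common priors. \emph{Games Econom. Behav.}, 24:131--141, 1998.

\bibitem[Shi(2003)]{Shi2003}
Y.~Shi. Both Toffoli and controlled-NOT need little help to do universal quantum computing. \emph{Quantum Inf. Comput.}, 3(1):84--92, 2003.

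\bibitem[Stockmeyer(1985)]{Stockmeyer1985}
L.~Stockmeyer. On approximation algorithms for \#P. \emph{SIAM J. Comput.}, 14(4):849--861, 1985.

\bibitem[Sun et~al.(2026)]{Sun2026}
Y.~Sun, G.~Wang, and J.~Blanchet. Optimal quantum speedups for repeatedly nested expectation estimation. \emph{Preprint, arXiv 2602.08120}, 2026.

\bibitem[Townsend(1983)]{Townsend1983}
R.~M. Townsend. Forecasting the forecasts of others. \emph{J. Polit. Econ.}, 91(4):546--588, 1983.

\bibitem[Tsitsiklis and Athans(1985)]{Tsitsiklis1985}
J.~N. Tsitsiklis and M.~Athans. On the complexity of decentralized decision making and detection problems. \emph{IEEE Trans. Automat. Control}, 30(5):440--446, 1985.

\bibitem[Vives(1988)]{Vives1988}
X.~Vives. Aggregation of information in large Cournot markets. \emph{Econometrica}, 56(4):851--876, 1988.

\end{thebibliography}
}
\end{document}
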